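\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\D{\mathrm{d}}
\def\E{\mathrm{e}}
\def\I{\mathrm{i}}
\def\mP{m_{\rm P}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cH{\mathscr{H}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{The complete first Wheeler-DeWitt correction to the inflationary power spectra for an arbitrary inflaton potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the correction of order $\mP^{-2}$ to the scalar and tensor power spectra that follows from the Wheeler-DeWitt equation of an inflationary universe with quadratic perturbations. The inflaton potential is arbitrary, probability is conserved, and no term of this order is discarded. In particular, we keep the derivatives transverse to the classical trajectory in minisuperspace. The result consists of two time integrals over the ordinary mode function. If the constraint is written in the variables that are conserved outside the horizon, we prove that the correction freezes. For power-law inflation we evaluate it exactly in $\epsilon$ and show that, for a dilatation-invariant background state, it is a suppression of power for all $0<\epsilon<1$. In the slow-roll approximation all coefficients are found in closed form. The scalar correction then contains terms proportional to $1/\epsilon$, which survive when the tensor-to-scalar ratio tends to zero. For the constraint written in the Mukhanov-Sasaki variable, we recover the known late-time logarithm of de Sitter space and show that it persists in power-law inflation.
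\end{abstract}

\maketitle

\section{Introduction}

Inflation is one of the few situations in which a prediction of quantum gravity might be confronted with data. In canonical quantum gravity, such predictions are obtained by expanding the Wheeler-DeWitt equation of a perturbed universe \cite{HH} in inverse powers of the Planck mass $\mP$ \cite{KS,BFV}. The first correction changes the primordial spectra by a relative amount $\Delta\propto(H/\mP)^2(\bar k/k)^3$, where $1/\bar k$ is the comoving size of the universe; see \cite{KK,BKK1,KTV} and the review \cite{CKM}.

Brizuela, Kiefer, and Kr\"amer \cite{BKK2} computed this correction to first order in the slow-roll parameters $\epsilon$ and $\delta$. Using numerical integration, they found
\be\label{BKKresult}
\Delta_{\rm S}=\frac{H_k^2}{\mP^2}\Big(\frac{\bar k}{k}\Big)^3(0.988+3.14\,\epsilon-2.56\,\delta),\qquad
\Delta_{\rm T}=\frac{H_k^2}{\mP^2}\Big(\frac{\bar k}{k}\Big)^3(0.988+0.58\,\epsilon)
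\ee
for the scalar and tensor modes. Three simplifications enter this result. The wave function is taken to be Gaussian, terms that appear to violate unitarity are dropped, and only derivatives along the classical trajectory in minisuperspace are kept. The method was later applied to excited states \cite{BKKR} and scalar-tensor theories \cite{SW}. Power-law inflation was studied in a related scheme in \cite{KTV}, by matching approximate solutions.

Chataignier and Kr\"amer \cite{CK} showed that the dropped terms are unitary with respect to a suitable inner product. They included them for de Sitter space with a frozen inflaton, and obtained a correction that grows like $\ln(-k\eta)$ at late times. They asked whether a departure from de Sitter space would remove this growth. More recently, wave packets of the homogeneous inflaton were considered in \cite{STV}, for models with a de Sitter attractor and without the nonadiabatic terms that interest us here.

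In this paper we remove all three simplifications, as well as the restriction to slow roll. Our main result is Eq.~\eqref{main}, which holds for an arbitrary potential. Its slow-roll limit, Eqs.~\eqref{DT} and \eqref{DS}, is the counterpart of \eqref{BKKresult}. As in the papers just cited, we truncate the constraint at second order in the perturbations and work order by order in $\mP^{-2}$.

The plan is the following. Section~II introduces the model and its semiclassical expansion. The general formula is derived in Sec.~III, and its late-time limit is established in Sec.~IV. In Sec.~V we evaluate it for power-law and slow-roll inflation, and compare with \cite{CK}. Section~VI contains the consequences for observable parameters, and Sec.~VII our conclusions. Two calculations are deferred to appendices.

\section{Quantization and semiclassical approximation}

We adopt the conventions of \cite{BKK2}. Thus $\hbar=c=1$ and $\mP^2=3/(4\pi G)$, the universe is spatially flat, and its comoving volume is scaled to one. Undoing this scaling replaces $k^{-3}$ by $(\bar k/k)^3$ in the final results. The minisuperspace coordinates are $\alpha=\ln a$ and the inflaton $\phi$ in units of $\mP$. Indices $I\in\{\alpha,\phi\}$ are raised with ${\rm diag}(1,-1)$, and $\Box=\partial_\alpha^2-\partial_\phi^2$. For an inflaton potential $\mathcal V$ and finitely many real perturbation modes, the Wheeler-DeWitt equation is
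\be\label{WdW}
\Big[\frac{\Box}{2\mP^2a^2}+\frac{\mP^2}{2}V+\sum_j\mathcal H_j\Big]\Psi=0,\qquad V:=\frac{2a^4\mathcal V(\phi)}{\mP^2}.
\ee
The mode Hamiltonians $\mathcal H_j$ are specified below.

We choose the Hamilton-Jacobi function $S_0=-a^3H(\phi)/3$ \cite{SB}, where $H^2-H_{,\phi}^2/9=2\mathcal V/\mP^2$ and $H_{,\phi}\neq0$. It defines a family of classical trajectories, and the derivative along them with respect to conformal time $\eta$ is
\be\label{flow}
D:=-a^{-2}\,\partial^IS_0\,\partial_I=\cH\,(\partial_\alpha+\phi_N\partial_\phi),\qquad \cH:=aH,\qquad \phi_N:=-\frac{H_{,\phi}}{3H}.
\ee
Here $N$ counts e-folds along a trajectory. The first slow-roll parameter is $\epsilon=-\D\ln H/\D N=3\phi_N^2$; it need not be small. The trajectories are labeled by $s:=\alpha-\int\D\phi/\phi_N$.

Let $z=a$ for tensor modes and $z=a\sqrt{\epsilon(\phi)}$ for scalar modes. We consider two forms of the Hamiltonian of a mode with wave number $k$:
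\begin{align}
\mathcal H&=-\frac{1}{2z^2}\,\partial_x^2+\frac12k^2z^2x^2,\label{xform}\\
\mathcal H&=-\frac12\,\partial_v^2+\frac12\Big(k^2-\frac{D^2z}{z}\Big)v^2.\label{vform}
\end{align}
The second is the Mukhanov-Sasaki form used in \cite{BKK2,CK}. In the first, $x=v/z$ is a constant multiple of the tensor amplitude or of the curvature perturbation $\zeta$. The two forms are equivalent on a classical background. They differ at order $\mP^{-2}$, because the transformation between them does not commute with $\Box$.

Our general formula holds for both, but we regard \eqref{xform} as the appropriate one. For tensor modes, it is the quadratic part of the Hamiltonian constraint when the spatial metric is written as $a^2(\E^h)_{ij}$. For both kinds of modes, it keeps the symmetry under constant shifts of $x$ at $k\to0$, which in the full theory are linear changes of the spatial coordinates. For scalar modes we follow \cite{BKK2} in evaluating the background coefficient on the classical trajectories.

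Now write
\be\label{ansatz}
\Psi=\cN\,\E^{\I\mP^2S_0}\,\psi,\qquad \cN=\chi(s)\,a^{-3/2}|H_{,\phi}|^{-1/2}.
\ee
This $\cN$ is the general solution of the transport equation $2\partial^IS_0\,\partial_I\cN+\cN\Box S_0=0$. Hence \eqref{WdW} becomes, without approximation,
\be\label{Schr}
\I D\psi=\sum_j\mathcal H_j\psi+\frac{1}{2\mP^2a^2}\,\frac{\Box(\cN\psi)}{\cN}.
\ee
The complex function $\chi$ describes the state of the homogeneous degree of freedom. It will enter only through $\lambda:=\D\ln\chi/\D s$, which is constant on each trajectory. The choice $\lambda=0$ gives equal weight to all trajectories, which are related by dilatations of $a$. We call it the dilatation-invariant state.

Probabilities are defined by the Klein-Gordon current $\Imag(\Psi^*\partial^I\Psi)$ \cite{Vil}. Its integral over the perturbations is exactly conserved by \eqref{WdW}. On the branch \eqref{ansatz}, its flux has a definite sign order by order in $\mP^{-2}$. Therefore no term of \eqref{Schr} has to be discarded to conserve probability. We use the flux through surfaces of constant $\phi$, such as the end of inflation, and compute $\langle x^2\rangle$ conditioned on $(\alpha,\phi)$. The spectra are
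\be
\mathcal P_{\rm S}=4\pi G\,\frac{k^3}{2\pi^2}\langle x^2\rangle,\qquad
\mathcal P_{\rm T}=64\pi G\,\frac{k^3}{2\pi^2}\langle x^2\rangle,
\ee
and we write $\mathcal P=\mathcal P^{(0)}(1+\Delta)$.

\section{General expression for the corrected power spectra}

We use the notation of \eqref{xform}. For \eqref{vform}, replace $x$ by $v$ and use the corresponding mode equation; the argument is otherwise the same.

\subsection{Dependence of the vacuum on the background}

On each trajectory, let $(u,p)$ be the Bunch-Davies solution of
\be\label{mode}
Du=p/z^2,\qquad Dp=-k^2z^2u,\qquad u^*p-up^*=\I,
\ee
so that $u\propto\E^{\I k\eta}$ at early times. We fix the phase by making $u$ real on the final surface, which is either the end of inflation or $\eta\to0$. Any other $s$-dependent phase can be absorbed in $\chi$. Define $b$ by $\hat x=u^*b+ub^\dagger$ and $\hat p=p^*b+pb^\dagger$. The vacuum
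\be
\psi_0=(2\pi)^{-1/4}u^{-1/2}\exp\Big(\frac{\I p}{2u}x^2\Big)
\ee
and the number states $|m\rangle$ built on it solve \eqref{Schr} at order $\mP^0$. This is the invariant basis of \cite{LR}, and $\langle x^2\rangle=|u|^2$ in the vacuum.

The basis depends on both minisuperspace coordinates. We describe this dependence by
\be\label{AB}
\cA_I:=\tfrac12\,(u^*\partial_Ip-p^*\partial_Iu),\qquad B_I:=p\,\partial_Iu-u\,\partial_Ip.
\ee
By the Wronskian condition, $\cA_I$ is real. It is the Berry connection familiar from the Born-Oppenheimer approach \cite{BFV}. Differentiating $b=-\I(p\hat x-u\hat p)$ and $\psi_0$ gives
\[
\partial_Ib=-2\I\cA_Ib+\I B_Ib^\dagger,\qquad
\partial_I\psi_0=\I\big(\cA_I-\tfrac12B_Ib^{\dagger2}\big)\psi_0.
\]
It follows that
\be\label{gen}
\partial_I|m\rangle=\I\Big[\cA_I(2b^\dagger b+1)-\tfrac12\big(B_Ib^{\dagger2}+B_I^*b^2\big)\Big]|m\rangle.
\ee

Only a single trajectory is needed to compute \eqref{AB}. Indeed, the mode equation and the phase convention are invariant under a common rescaling of $a$ and $k$, so that
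\be\label{scaling}
\partial_\alpha u=-\big(\tfrac32+k\partial_k\big)u,\qquad
\partial_\alpha p=\big(\tfrac32-k\partial_k\big)p,\qquad
\phi_N\partial_\phi=\cH^{-1}D-\partial_\alpha.
\ee
For \eqref{vform}, $3/2$ is replaced by $1/2$. In both cases $\cA_I$ and $B_I$ depend only on $k/a$ and $\phi$. On these quantities, therefore, $\partial_\alpha=-k\partial_k$.

\subsection{The correction}

Suppose that \eqref{WdW} contains $n$ real oscillators with the same mode function. The equation of \cite{BKK2} has $n=1$. For oscillators with different mode functions, $n\cA_I$ is to be replaced below by $\sum_j\cA_I^{(j)}$.

Expand $\psi=|0\rangle+\mP^{-2}\sum_m\kappa_m|m\rangle$ in the product basis. For the oscillator under consideration,
\[
\hat x^2|0\rangle=|u|^2|0\rangle+\sqrt2\,u^2|2\rangle.
\]
The coefficient $\kappa_0$ cancels on normalization. Thus only $\kappa_2$ affects the expectation value formed with $|\psi|^2$, and its relative contribution is $2\sqrt2\,\mP^{-2}\Real(\kappa_2u^*/u)$. No Gaussian ansatz is involved here.

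From \eqref{gen} we read off
\be
\langle2|\partial_I|0\rangle=-\frac{\I B_I}{\sqrt2},\qquad
\langle2|\Box|0\rangle=-\frac{\I}{\sqrt2}\big[\partial_IB^I+2\I(n+2)\cA_IB^I\big].
\ee
In the second expression, the intermediate state $|0\rangle$ contributes $n\cA_I$ and the intermediate state $|2\rangle$ contributes $(n+4)\cA_I$. Projecting \eqref{Schr} onto $|2\rangle$ now gives
\be\label{kappa}
D\kappa_2=-\frac{1}{2\sqrt2\,a^2}\big[\partial_IB^I+2B^I\partial_I\ln\cN+2\I(n+2)\cA_IB^I\big].
\ee

We assume that in the far past the universe inflates, with $\epsilon$ bounded away from one and with bounded Hubble-flow parameters. The right-hand side of \eqref{kappa} is then $\E^{2\I k\eta}$ times a nonoscillating function of at most power growth. A constant added to $\kappa_2$ would make $\Delta$ oscillate inside the horizon, and we exclude it, as is done in \cite{BKK2}. This amounts to integrating from $\eta=-\infty$ with a factor $\E^{0^+\eta}$. All time integrals below are defined in this way.

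The first two terms of \eqref{kappa} can be simplified. Set
\be
\mathcal J:=B_\phi/\phi_N,\qquad B^s:=B^I\partial_Is=B_\alpha+\mathcal J.
\ee
With \eqref{ansatz}, their sum is $(\partial_\alpha-3)B_\alpha-H_{,\phi}\partial_\phi(B_\phi/H_{,\phi})+2\lambda B^s$. By \eqref{flow},
\[
H_{,\phi}\,\partial_\phi(B_\phi/H_{,\phi})=H\phi_N\,\partial_\phi(\mathcal J/H)=a^{-1}D(\mathcal J/H)-\partial_\alpha\mathcal J.
\]
Using $Da^{-3}=-3Ha^{-2}$ and $\partial_\alpha=-k\partial_k$, we arrive at
\be\label{div}
\frac{\partial_IB^I+2B^I\partial_I\ln\cN}{a^2}=-\frac{(3+k\partial_k-2\lambda)B^s}{a^2}-D\Big(\frac{\mathcal J}{a^3H}\Big).
\ee
The total derivative contributes $\Real(\mathcal Ju^*/u)/(\mP^2a^3H)$ to $\Delta$.

It remains to account for the difference between the flux and $|\psi|^2$. The flux through a surface of constant $\phi$ is proportional to
\[
|\psi|^2\big[\mP^2a^3H\phi_N+\Imag\partial_\phi\ln(\cN\psi)\big].
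\]
At the required order, the $x$-dependent part of the bracket is $-\frac12x^2\Real(B_\phi/u^2)$. Since $\langle x^4\rangle-\langle x^2\rangle^2=2|u|^4$, it contributes $-\Real(\mathcal Ju^*/u)/(\mP^2a^3H)$. This cancels the total derivative, and we obtain
\be\label{main}
\boxed{\;\Delta=\frac{1}{\mP^2}\Real\Big\{\frac{u^*}{u}\Big[(3+k\partial_k-2\lambda)\,W-2\I(n+2)\,Q\Big]\Big\}\;}
\ee
with
\be\label{WQ}
W:=\int_{-\infty}^\eta\frac{\D\eta'}{a^2}\,B^s,\qquad
Q:=\int_{-\infty}^\eta\frac{\D\eta'}{a^2}\,\cA_IB^I.
\ee
On a surface of constant $a$, the flux term is instead $\Real(B_\alpha u^*/u)/(\mP^2a^3H)$. In that case one must add to \eqref{main}
\be\label{slice}
\frac{\Real(B^su^*/u)}{\mP^2a^3H}.
\ee

To see the relation with earlier work, let $E=\langle\mathcal H\rangle$, let $B_\eta=\cH(B_\alpha+\phi_NB_\phi)$, and define $\cA^s$ like $B^s$. Completing the square gives
\be
\frac{\cA_IB^I}{a^2}=-\frac{EB_\eta}{V}-\frac{\epsilon}{3-\epsilon}\,\frac{\cA^sB^s}{a^2}.
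\ee
The first term corresponds to the operator $\mathcal H^2/V$ in the corrected Schr\"odinger equation of \cite{KS,BKK2}. The second term and $W$ involve the transverse direction.

In summary, the full correction of order $\mP^{-2}$ is known once the ordinary mode equation has been solved on one classical trajectory.

\section{The late-time limit}

If inflation ends at a finite time, one simply evaluates \eqref{main} there. We now show that, for the Hamiltonian \eqref{xform}, the result does not grow with the number of e-folds spent outside the horizon. Suppose that inflation continues indefinitely, with $0<\epsilon_-\le\epsilon\le\epsilon_+<1$ at late times. We claim that, at fixed $k$,
\be\label{freeze}
\Delta(\eta)=\frac{1}{\mP^2}\Big\{\Real\big[(3+k\partial_k-2\lambda)W\big]+2(n+2)\Imag Q\Big\}_{\eta\to0}+O(\cH^{-2}),
\ee
where the limit exists.

The ratio $z/a$ is bounded above and below. Both $\cH$ and $h:=a^2/\cH$ grow at least exponentially in $N$, and $\D\eta=\D N/\cH$. Consequently,
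\[
\int^\eta z^2\,\D\eta=O(h),\qquad \int_\eta^0\frac{h}{z^2}\,\D\eta=O(\cH^{-2}).
\]
Gronwall's inequality, applied to the integral form of \eqref{mode}, shows that $u$ has a limit $u_0$ and that $p=O(h)$. The same holds for their $k$-derivatives. A solution that tends to zero is unique up to a factor, so the Wronskian condition implies $u_0\ne0$.

Write $u=u_1+\I u_2$ and $p=p_1+\I p_2$, and recall that $u_0$ is real. The Wronskian condition $u_1p_2-u_2p_1=1/2$ yields
\be
u_2=-\frac{u_1}{2}\int_\eta^0\frac{\D\eta'}{z^2u_1^2}=O(h^{-1}\cH^{-2}),\qquad p_2=O(1).
\ee
The orders of $u_1,u_2,p_1,p_2$ are preserved by $k\partial_k$. By \eqref{mode}, they are also preserved by one application of $\cH^{-1}D$. Equations \eqref{AB} and \eqref{scaling} then give
\be
\cA_I=O(h),\qquad\Real B_I=O(h),\qquad\Imag B_I=O(1),
\ee
and likewise for $k\partial_kB_I$.

The integrals $W$, $k\partial_kW$, and $\Imag Q$ therefore converge, with tails of order $\int\D\eta\,h/a^2=O(\cH^{-2})$. The real part of $Q$ may diverge, but it is $O(h)$. In \eqref{main} it is multiplied by $\Imag(u^*/u)=O(h^{-1}\cH^{-2})$. This proves \eqref{freeze}. The term \eqref{slice} is also $O(\cH^{-2})$, so surfaces of constant $a$ and of constant $\phi$ give the same limit.

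\section{Corrected power spectra}

\subsection{Reduction to Bessel integrals}

For power-law inflation, $\epsilon$ is constant and $z\propto|\eta|^{1/2-\nu}$, with
\be
\nu=\frac32+\gamma,\qquad\gamma=\frac{\epsilon}{1-\epsilon}.
\ee
To first order in slow roll, $z$ has the same form, with $\gamma=\epsilon$ for tensors and $\gamma=2\epsilon-\delta$ for scalars \cite{SL}. Here $\delta:=\epsilon-\frac12\D\ln\epsilon/\D N$. We can thus treat both cases together. The formulas of this subsection are exact in the first case and hold to first order in the second.

With $\xi:=-k\eta$, the mode function is $u=u_0U(\xi)$, where $u_0\propto k^{-\nu}$ and
\be
U=\frac{2^{1-\nu}}{\Gamma(\nu)}(\I\xi)^\nu K_\nu(\I\xi).
\ee
We define
\be\label{defs}
w:=\xi\frac{\D U}{\D\xi},\qquad \Sigma:=w^2+\xi^2U^2,\qquad R:=Uw,
\ee
so that the mode equation reads $\xi\,\D w/\D\xi=2\nu w-\xi^2U$. At small $\xi$ one has $\Imag U\simeq(\beta/\nu)\xi^{2\nu}$, with $\beta:=-\pi/[4^\nu\Gamma(\nu)^2]$. The Wronskian condition then gives
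\be
\mu:=\frac{z^2u_0^2}{|\eta|}=-\frac{\xi^{-2\nu}}{4\beta}.
\ee

Equation \eqref{scaling} becomes $\partial_\alpha u=(\gamma-\eta D)u$ and $\partial_\alpha p=-(\gamma+\eta D)p$. Moreover, $B_\eta/\cH=(1-\epsilon)\mu\Sigma$. Hence
\be\label{Bs}
B_\alpha=\mu(\Sigma-2\gamma R),\qquad\phi_NB_\phi=\mu(2\gamma R-\epsilon\Sigma).
\ee
The components of $\cA_I$ are $-1/2$ times these expressions, with $\Sigma$ replaced by $|w|^2+\xi^2|U|^2$ and $R$ by $\Real(U^*w)$.

For a polynomial $P$ that is quartic in $(U,w)$, we introduce
\be\label{bracket}
\langle P\rangle:=\frac1\beta\,\Imag\int_0^\infty\frac{\D\xi}{\xi}\,\xi^{-2\nu}\,\frac14\frac{\partial}{\partial t}P(U+tU^*,w+tw^*)\Big|_{t=0}.
\ee
With $f:=z^2/a^2$, the late-time values of \eqref{WQ} are
\begin{align}
W&=u_0^2\int_0^\infty\frac{\D\xi}{\xi}\,f\Big[-2\Sigma+\Big(\frac{6\gamma}{\epsilon}-2\gamma\Big)R\Big],\label{Wint}\\
\Imag Q&=\frac{u_0^2}{8}\langle f\,\mathfrak q\rangle,\qquad
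\mathfrak q:=(\Sigma-2\gamma R)^2-\frac3\epsilon(\epsilon\Sigma-2\gamma R)^2.\label{Qint}
\end{align}

The quadratic integrals are elementary. Since $R=\frac12\xi\,\D U^2/\D\xi$, the integral of $R$ with the measure $\D\xi/\xi$ is $-1/2$. Integrating the identities
\[
\xi\frac{\D\Sigma}{\D\xi}=4\nu w^2+2\xi^2U^2,\qquad \xi\frac{\D R}{\D\xi}=w^2+2\nu R-\xi^2U^2
\]
with the same measure gives two linear equations for the integrals of $w^2$ and $\xi^2U^2$. The result is
\be\label{quad}
\int_0^\infty\frac{\D\xi}{\xi}\,R=-\frac12,\qquad
\int_0^\infty\frac{\D\xi}{\xi}\,\Sigma=-\frac{\nu(2\nu-1)}{2\nu+1}.
\ee

In Appendix~A the quartic integrals are reduced to the single function $\rho:=\langle\xi^2U^4\rangle$:
\be\label{quartic}
\langle R^2\rangle=\frac{\rho-1}{3},\qquad
\langle\Sigma R\rangle=\frac{(2\nu-3)\rho+\nu}{3},\qquad
\langle\Sigma^2\rangle=\frac{(2\nu-1)\big[(2\nu^2-3\nu-3)\rho+4\nu^2\big]}{3(\nu+1)}.
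\ee
In Appendix~B we show that
\be\label{rho}
\rho(\nu)=\frac{4\,\Gamma(2\nu+1)}{\Gamma(\nu)^2}\int_0^{\pi/2}\!\!\int_0^{\pi/2}\big[\sin\vartheta_1\sin\vartheta_2\sin(\vartheta_1+\vartheta_2)\big]^{2\nu}\D\vartheta_1\D\vartheta_2,
\ee
and that
\be\label{rhofacts}
\rho(3/2)=\frac{11}{2},\qquad\rho'(3/2)=\frac{25}{4},\qquad\rho(\nu)\ge\frac{11\nu}{3}\quad\text{for }\nu\ge\frac32.
\ee

\subsection{Power-law inflation}

Here $f$ is constant and $\epsilon=\gamma/(1+\gamma)$. Equations \eqref{Wint} and \eqref{quad} give $W=-4\nu fu_0^2/(2\nu+1)$, and $(3+k\partial_k)W=-2\gamma W$. Furthermore,
\[
\mathfrak q=\frac{4(2-\nu)}{2\nu-1}\,\Sigma^2+8\gamma\,\Sigma R-8\gamma\nu R^2.
\]
On inserting \eqref{quartic}, most terms cancel, and we are left with
\be\label{F}
\langle\mathfrak q\rangle=-4F(\nu),\qquad F(\nu):=\frac{(\nu-1)\,[\rho(\nu)-2\nu]}{\nu+1}.
\ee
The correction is therefore the same for both kinds of modes:
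\be\label{PL}
\Delta_{\rm S}=\Delta_{\rm T}=\frac{fu_0^2}{\mP^2}\Big[\frac{8\nu\,(\gamma+\Real\lambda)}{2\nu+1}-(n+2)F(\nu)\Big].
\ee
The prefactor is the usual power-law amplitude,
\[
fu_0^2=\frac{H_k^2}{2k^3}\,\frac{[2(1-\epsilon)]^{2\nu-1}\,\Gamma(\nu)^2}{\pi},
\]
where $H_k$ is the Hubble parameter at $k=aH$.

Equation \eqref{PL} is exact in $\epsilon$. For $\lambda=0$ and $n\ge1$, the inequality in \eqref{rhofacts} implies
\be
\Delta\le-\frac{fu_0^2}{\mP^2}\,\frac{\nu\,(2\nu^2-\nu+7)}{(2\nu+1)(\nu+1)}<0.
\ee
In the dilatation-invariant state, power is thus suppressed in every model of power-law inflation.

\subsection{The slow-roll approximation}

We count $\epsilon$ and $\delta$ as first order, and each derivative with respect to $N$ as one further order. The parameter $\theta:=\D(\epsilon-\delta)/\D N$ is then of second order, while $\delta^2/\epsilon$ and $\theta/\epsilon$ are of \emph{first} order. We write $O(2)$ for terms of second order in this counting, and set $c:=\gamma_{\rm E}+\ln2$. Slow-roll parameters are evaluated at horizon exit.

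The expressions \eqref{Bs} are accurate enough for our purpose, despite the factors $1/\epsilon$. The component $\phi_NB_\phi$ starts at first order, so its second-order error changes $Q$ only by $O(2)$. The integral $W$ is needed only at zeroth order, because $3+k\partial_k$ differentiates the slowly varying quantity $k^3W$. We also use the standard relations \cite{SL}
\be
f=f_k\big[1-2(\gamma-\epsilon)\ln\xi\big],\qquad
f_ku_0^2=\frac{H_k^2}{2k^3}\big[1-2\epsilon+(4-2c)\gamma\big].
\ee

At zeroth order, \eqref{Wint} and \eqref{quad} give
\be\label{Wsr}
W=\frac{H_k^2}{2k^3}\Big(\frac32-\frac{3\gamma}{\epsilon}\Big).
\ee
For scalars, $\D(\gamma/\epsilon)/\D N=[\theta-2(\gamma-\epsilon)^2]/\epsilon$. Hence
\be\label{dW}
(3+k\partial_k)W=\frac{H_k^2}{2k^3}\Big[6\gamma-3\epsilon+\frac{6(\gamma-\epsilon)^2-3\theta}{\epsilon}+O(2)\Big].
\ee
The tensor expression follows by setting $\gamma=\epsilon$ and omitting $\theta$.

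There are three contributions to \eqref{Qint}. At $\nu=3/2$, Eq.~\eqref{quartic} gives $\langle\Sigma^2\rangle=-2$, $\langle\Sigma R\rangle=1/2$, and $\langle R^2\rangle=3/2$. The second term of $\mathfrak q$ therefore contributes
\be\label{c1}
-\frac3\epsilon\big\langle(\epsilon\Sigma-2\gamma R)^2\big\rangle=6\epsilon+6\gamma-\frac{18\gamma^2}{\epsilon}.
\ee
The first term depends only on $\nu$, so we can extract it from the power-law identity \eqref{F}. In that case \eqref{c1} equals $-6\gamma$ to first order. From \eqref{rhofacts} we have $F=\frac12+\frac{33}{20}\gamma+O(\gamma^2)$, and so
\be
\big\langle(\Sigma-2\gamma R)^2\big\rangle=-4F+6\gamma=-2-\tfrac35\gamma.
\ee
Finally, the variation of $f$ requires one integral at $\nu=3/2$, where $U=(1+\I\xi)\E^{-\I\xi}$ and $\beta=-1/2$:
\be
\langle\Sigma^2\ln\xi\rangle=-2\Imag\int_0^\infty(1+2\I\xi)(1+2\xi^2)\,\E^{-2\I\xi}\ln\xi\,\D\xi=-2(3-c).
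\ee
It follows from $\int_0^\infty\xi^j\E^{-2\I\xi}\ln\xi\,\D\xi=j!\,(2\I)^{-j-1}\big(\sum_{l=1}^j1/l-c-\I\pi/2\big)$. Adding the three contributions, we find
\be\label{Qsr}
\Imag Q=-\frac{H_k^2}{8k^3}\Big[1+(1-2c)\,\epsilon-\frac{47}{10}\gamma+\frac{9\gamma^2}{\epsilon}+O(2)\Big].
\ee
Equations \eqref{freeze}, \eqref{dW}, and \eqref{Qsr} determine the correction for $\lambda=0$ and any $n$.

\subsection{The constraint in the Mukhanov-Sasaki variable}

We now apply \eqref{main} to \eqref{vform}, that is, to the equation of \cite{BKK2,CK} itself. We consider power-law inflation with $\lambda=0$. The mode function $zu$ then depends on the background only through $\eta\propto1/(aH)$. In place of \eqref{Bs} one has
\be
B_\alpha=\mu\Sigma_v,\qquad\phi_NB_\phi=-\epsilon\mu\Sigma_v,\qquad
\Sigma_v:=\Sigma-\big(\nu-\tfrac12\big)(2R+U^2).
\ee
Thus $B^s=-2\mu\Sigma_v$ and $\mathfrak q=(1-3\epsilon)\Sigma_v^2$. The integrals must now be stopped at a finite $\xi$.

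As a check, take $\epsilon\to0$ and surfaces of constant $a$. The term with $W$ cancels against \eqref{slice}, and
\begin{align}
Q&=\frac{H^2}{8k^3}\int_\xi^\infty(1+2\I y)\Big(2-\frac{2}{y^2}-\frac{1}{y^4}\Big)\E^{-2\I y}\,\D y\nonumber\\
&=\frac{H^2}{8k^3}\Big[-\frac{1}{3\xi^3}+O(\xi^{-1})_{\rm real}+\I\Big(\frac{50}{9}-\frac83(c+\ln\xi)\Big)+o(1)\Big].
\end{align}
With $u^*/u=1+\frac23\I\xi^3+O(\xi^5)$ and $n=1$, this gives
\be
\Delta=\frac{H^2}{\mP^2k^3}\big[4-2\gamma_{\rm E}-2\ln(-2k\eta)\big],
\ee
which is the result of \cite{CK}.

For general $\epsilon$, the only divergent terms in $\langle\Sigma_v^2\rangle$ come from $(\nu-\frac12)^2(U^4+4U^3w)$. They give $(\nu-\frac12)^2(2/\nu+4)\ln(1/\xi)$. Similarly, $W=(2\nu-1)fu_0^2\ln(1/\xi)+O(1)$. The product of $\Real Q$ and $\Imag(u^*/u)$ stays bounded, and so
\be\label{secular}
\Delta=\frac{fu_0^2}{\mP^2}\Big(\nu-\frac12\Big)\Big[(n+2)\frac{(2-\nu)(2\nu+1)}{\nu}-2(2\nu-3)\Big]\ln\frac1\xi+O(1).
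\ee
For $n=1$ the coefficient vanishes only if $10\nu^2-15\nu-6=0$, that is, at $\epsilon\approx0.25$. A small departure from de Sitter space therefore does not remove the logarithm. By Sec.~IV, the form \eqref{xform} of the constraint does remove it.

\section{Results and observability}

\subsection{Parameters of the power spectra}

We return to the Hamiltonian \eqref{xform}, set $n=1$ and $\lambda=0$, and restore $\bar k$. The slow-roll results of Sec.~V become
\begin{align}
\Delta_{\rm T}&=-\frac34\,\frac{H_k^2}{\mP^2}\Big(\frac{\bar k}{k}\Big)^3\Big[1+\Big(\frac{33}{10}-2\gamma_{\rm E}-2\ln2\Big)\epsilon+O(2)\Big],\label{DT}\\
\Delta_{\rm S}&=\Delta_{\rm T}-\frac{H_k^2}{\mP^2}\Big(\frac{\bar k}{k}\Big)^3\Big[\frac{279}{40}(\epsilon-\delta)+\frac{15(\epsilon-\delta)^2+6\theta}{4\epsilon}+O(2)\Big].\label{DS}
\end{align}
The two coincide for $\delta=\epsilon$ and $\theta=0$, in agreement with \eqref{PL}. By \eqref{Wsr}, another state of the background adds $3\Real\lambda\,(\gamma/\epsilon-\frac12)(H_k/\mP)^2(\bar k/k)^3$ at leading order.

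Compared with \eqref{BKKresult}, the leading term has the opposite sign. This is not an arithmetical disagreement: we have used the conserved variables and kept all terms. A second difference is the last fraction in \eqref{DS}. It arises from the transverse derivatives, which act on the factor $\epsilon(\phi)$ in $z^2$. The correction to the tensor-to-scalar ratio $r$ follows from $r=r^{(0)}(1+\Delta_{\rm T}-\Delta_{\rm S})$. At leading order, each spectral index is shifted by $-3\Delta$ and its running by $9\Delta$.

\subsection{Magnitude of the correction}

The terms proportional to $1/\epsilon$ matter most for plateau potentials. In Starobinsky inflation, $N_*$ e-folds before the end, one has $\epsilon\simeq3/(4N_*^2)$, $\epsilon-\delta\simeq1/N_*$, and $\theta\simeq1/N_*^2$. Then
\be
\Delta_{\rm S}\simeq-\frac{31}{4}\,\frac{H_k^2}{\mP^2}\Big(\frac{\bar k}{k}\Big)^3,
\ee
which is about ten times $\Delta_{\rm T}$. According to \eqref{BKKresult}, the two would differ by a few percent.

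More generally, we can use $H_k^2/\mP^2\simeq\frac43\pi^2\epsilon\,\mathcal P_{\rm S}$ and $r\simeq16\epsilon$, together with the scalar index and its running, $1-n_{\rm S}\simeq4\epsilon-2\delta$ and $\alpha_{\rm S}\simeq4\epsilon(\delta-\epsilon)-2\theta$. This gives
\be\label{obs}
\Delta_{\rm S}\simeq-\pi^2\,\mathcal P_{\rm S}\Big(\frac{\bar k}{k}\Big)^3\Big[\frac{r}{16}+\frac54(1-n_{\rm S})^2-\alpha_{\rm S}\Big].
\ee
The terms neglected in the bracket are products of $\epsilon$ with a slow-roll parameter, or are of third order.

Unlike \eqref{BKKresult}, this expression does not vanish when the energy scale of inflation is lowered at fixed $\mathcal P_{\rm S}$. With $\mathcal P_{\rm S}\approx2.1\times10^{-9}$ and $n_{\rm S}\approx0.965$ \cite{Planck}, and with negligible running, the limit $r\to0$ leaves $\Delta_{\rm S}\approx-3\times10^{-11}(\bar k/k)^3$. This part dominates for $r\lesssim0.02$, close to the bound $r<0.036$ of \cite{BK}. For $\bar k$ of the order of the observed wave numbers, the effect remains far below cosmic variance.

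\section{Conclusions}

We have derived the complete correction of order $\mP^{-2}$ to the power spectra from the Wheeler-DeWitt equation \eqref{WdW}. The formula \eqref{main} holds for an arbitrary inflaton potential and an arbitrary WKB amplitude $\chi$ of the background. In the conserved variables it has a finite late-time limit, which we evaluated exactly for power-law inflation and to first order for slow-roll inflation. In the Mukhanov-Sasaki variable it reproduces the de Sitter result of \cite{CK}, and \eqref{secular} shows that the logarithm found there persists for power-law inflation with small $\epsilon$.

These are statements about the truncated constraint. We have not included the cubic and quartic vertices of the Einstein-inflaton action, which contribute at the same order in $G$, nor the renormalized sum over all modes. The scalar coefficients also depend on the prescription, taken over from \cite{BKK2}, of evaluating $z$ on the classical trajectories. Finally, the scale $\bar k$ is still a free parameter. Removing these limitations would require a full one-loop calculation at finite volume.

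\appendix

\section{Reduction of the quartic integrals}

We use integration-by-parts identities, in the spirit of \cite{CT}. Let $M_{jl}:=\langle\xi^{2l}U^{4-j}w^j\rangle$, so that $\rho=M_{01}$. For $\nu>1$, the small-$\xi$ behavior is $\Real w=O(\xi^2)$ and $\Imag U,\Imag w=O(\xi^{2\nu})$. Hence $M_{jl}$ converges at $\xi=0$ if $l\ge1$ or $j\ge2$.

Every solution of the mode equation, and in particular $U+tU^*$, satisfies
\[
\xi\frac{\D}{\D\xi}\big(\xi^{2l-2\nu}U^{4-j}w^j\big)=\xi^{2l-2\nu}\big\{[2l+2\nu(j-1)]\,U^{4-j}w^j+(4-j)\,U^{3-j}w^{j+1}-j\,\xi^2U^{5-j}w^{j-1}\big\}.
\]
We insert this identity into \eqref{bracket}. The boundary term at infinity vanishes by the prescription of Sec.~III. In the cases needed, the boundary term at zero vanishes as well, except for $(j,l)=(1,0)$, where it equals $-1$. The choices $(j,l)=(1,0)$, $(0,1)$, $(2,0)$, $(1,1)$, $(3,0)$, $(0,2)$, $(2,1)$, $(4,0)$ give, in this order,
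\begin{align*}
3M_{20}-M_{01}&=-1,& (1-\nu)M_{01}+2M_{11}&=0,\\
\nu M_{20}+M_{30}-M_{11}&=0,& 2M_{11}+3M_{21}-M_{02}&=0,\\
4\nu M_{30}+M_{40}-3M_{21}&=0,& (2-\nu)M_{02}+2M_{12}&=0,\\
(1+\nu)M_{21}+M_{31}-M_{12}&=0,& 3\nu M_{40}-2M_{31}&=0.
\end{align*}
Solving these equations, we find
\[
M_{20}=\frac{\rho-1}{3},\qquad M_{11}=\frac{(\nu-1)\rho}{2},\qquad M_{30}=\frac{(\nu-3)\rho+2\nu}{6},\qquad
M_{21}=\frac{(2\nu^3-5\nu^2-3\nu+2)\rho+4\nu^3}{8(\nu+1)}.
\]
Equation \eqref{quartic} now follows from $\langle R^2\rangle=M_{20}$, $\langle\Sigma R\rangle=M_{30}+M_{11}$, and
\[
\langle\Sigma^2\rangle=M_{40}+2M_{21}+M_{02}=8M_{21}-4\nu M_{30}+2M_{11}.
\]

\section{Computation of $\rho(\nu)$}

Since $U=-\pi2^{-\nu}\xi^\nu(Y_\nu+\I J_\nu)/\Gamma(\nu)$, the definition of $\rho$ gives
\be\label{rhoBessel}
\rho=-\frac{2\pi^3}{4^\nu\Gamma(\nu)^2}\int_0^\infty\xi^{1+2\nu}\,(J_\nu^2+Y_\nu^2)\,J_\nu Y_\nu\,\D\xi.
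\ee
With our prescription at infinity, this is analytic for $\Real\nu>-1/3$. We use three classical formulas \cite{Watson}:
\begin{gather*}
J_\nu^2+Y_\nu^2=\frac{8}{\pi^2}\int_0^\infty K_0(2\xi\sinh t)\cosh(2\nu t)\,\D t,\qquad
J_\nu Y_\nu=-\frac2\pi\int_0^\infty J_{2\nu}(2\xi\cosh t')\,\D t',\\
\int_0^\infty\xi^{2\nu+1}J_{2\nu}(q_1\xi)K_0(q_2\xi)\,\D\xi=\frac{(2q_1)^{2\nu}\,\Gamma(2\nu+1)}{(q_1^2+q_2^2)^{2\nu+1}}\qquad(q_1,q_2>0,\ \nu>-\tfrac12).
\end{gather*}
For $-1/3<\nu<-1/4$, the triple integral obtained by inserting the first two into \eqref{rhoBessel} converges absolutely. We may then integrate over $\xi$ first:
\[
\rho=\frac{2^{3-2\nu}\,\Gamma(2\nu+1)}{\Gamma(\nu)^2}\int_0^\infty\!\!\int_0^\infty\frac{\cosh(2\nu t)\,\cosh^{2\nu}t'}{[\cosh(t+t')\cosh(t-t')]^{2\nu+1}}\,\D t\,\D t'.
\]
By symmetry, the double integral is one quarter of the integral over the plane, with $\cosh(2\nu t)$ replaced by $\E^{2\nu t}$. The substitution $\E^{t+t'}=\tan\vartheta_1$, $\E^{t-t'}=\tan\vartheta_2$ then yields \eqref{rho}. Both sides are analytic for $\Real\nu>-1/3$, so the identity holds throughout this region.

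Denote the double integral in \eqref{rho} by $\mathcal I(\nu)$, and set $\nu=3/2$. Integrating over $\vartheta_2$ leaves the density
\[
\tfrac1{12}\sin^6\vartheta_1+\tfrac{3\pi}{32}\sin^5\vartheta_1\cos\vartheta_1+\tfrac12\sin^4\vartheta_1\cos^2\vartheta_1+\tfrac{5\pi}{32}\sin^3\vartheta_1\cos^3\vartheta_1.
\]
Alternatively, integrating at fixed $\vartheta:=\min(\vartheta_1+\vartheta_2,\pi-\vartheta_1-\vartheta_2)$ leaves the density $\sin^4\vartheta-\frac56\sin^6\vartheta$ on $[0,\pi/2]$. Either one gives $\mathcal I=11\pi/192$, and hence $\rho(3/2)=11/2$.

For the derivative we use
\[
\int_0^{\pi/2}\sin^{2j}\vartheta\,\ln\sin\vartheta\,\D\vartheta=\Big(\sum_{l=1}^{2j}\frac{(-1)^{l+1}}{l}-\ln2\Big)\int_0^{\pi/2}\sin^{2j}\vartheta\,\D\vartheta.
\]
With the two densities above, the mean values of $\ln\sin\vartheta_1$ and $\ln\sin\vartheta$ are $\frac5{44}-\frac12\ln2$ and $\frac{67}{132}-\ln2$, respectively. Therefore
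\[
(\ln\mathcal I)'(3/2)=\tfrac{97}{66}-4\ln2.
\]
The prefactor in \eqref{rho} has logarithmic derivative $4\ln2-\frac13$ at this point. Thus $\rho'/\rho=25/22$, and $\rho'(3/2)=25/4$.

Finally, $\ln\mathcal I$ is convex by H\"older's inequality. By the duplication formula, the logarithmic derivative of $\Gamma(2\nu)/\Gamma(\nu)^2$ exceeds $2\ln2$. For $\nu\ge3/2$ we conclude that
\[
\frac{\D}{\D\nu}\ln\frac{\rho}{\nu}>\frac{97}{66}-2\ln2>0.
\]
Since $\rho/\nu=11/3$ at $\nu=3/2$, this proves the inequality in \eqref{rhofacts}.

\end{document}
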